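# A short proof of the van Glabbeek–Plotkin correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Glabbeek and Plotkin showed that configuration structures, propositional theories, event structures and pure Petri nets describe the same behaviours, and they matched natural subclasses of these models. We prove the whole correspondence by a single argument. It rests on one observation: the conditions on conflict, rootedness and unions each say that every non-configuration has a *witness* of a particular shape.

## 1. Previous work and what is new

Nielsen, Plotkin and Winskel [1] related safe nets to event structures. Winskel [2] characterised the configurations of his general and stable event structures by closure properties. The general result is due to van Glabbeek and Plotkin [3], following the extended abstracts [4, 5]. It has two levels.

- **The four models are equivalent**, with nets describing the finite configurations of rooted structures [3, Theorems 1–3 and Corollary 1].
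- **The equivalence respects subclasses.** Each "package" of closure properties corresponds to a class of event structures and to a form of axioms [3, Table 2 and Theorems 4–7]. Apart from local conjunctivity, there are also corresponding classes of nets [3, Theorem 12].

The sections containing Theorems 4–7 are what [3] calls "the main mathematical work". I know of no later simplification of them.

Theorems 1 and 3 below give both levels at full strength, for arbitrary sets of events and without assuming any result of [3]. The contribution is the proof, which compares with the original as follows.

| Step | In [3] | Here |
|---|---|---|
| Event structures or axioms to closure properties | Two theorems: nine claims omitted as routine, and ten forms of which two are treated | One argument for both (§3.2) |
| Closure properties to event structures | Six constructions, four of them written out and verified separately | One construction (§3.3) |
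| Obtaining axioms | Prune an event structure, check that its properties survive, expand into normal form, and go through the combinations | Read off from the same construction |
| Nets to clauses | Threshold formulae, then expansion into normal form | One explicit clause for each violation of a place |

What removes the case analysis is Lemma 2, which serves both directions for every package.

Several ingredients are borrowed. From [3] I take the reading of enablings as implications, enablings of the form $z\setminus Y\vdash Y$, the incompatibility of distinct minimal causes, and the place that implements a clause. Section 5 follows [3] and is included for completeness. The clauses extracted from a net are the cover inequalities of 0–1 programming [6, 7].

## 2. The theorem

Fix a set $E$ of events.

**Configuration structures.** A *configuration structure* is a family $C\subseteq\mathcal P(E)$, whose members are called *configurations*. A set is *bounded* if it is contained in a configuration.

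**Event structures.** An *event structure* is a binary relation $\vdash$ on $\mathcal P(E)$. If $X\vdash Y$, we call $X$ an *enabling* of $Y$. A set $x$ is a *(left-closed) configuration* of $\vdash$ if every $Y\subseteq x$ has an enabling contained in $x$. Write $\mathrm{Con}(W)$ if every subset of $W$ has an enabling. The structure is *pure* if $X\vdash Y$ implies $X\cap Y=\emptyset$.

**Formulae.** We use infinitary propositional logic with variables $E$, and regard subsets of $E$ as valuations. A *rule* is a formula

$$\bigwedge Y\Rightarrow\delta,\qquad\text{where}\quad \delta=\bigvee_{j\in J}\bigwedge D_j .$$

Its *premise* is $Y\subseteq E$ and its *alternatives* are the sets $D_j\subseteq E$. It says that a set containing the premise contains an alternative. It is *pure* if all alternatives are disjoint from $Y$.

The *clause* $Y\Rightarrow Z$ is the rule whose alternatives are the singletons of $Z$. In particular, $Y\Rightarrow\emptyset$ says that not all of $Y$ occurs.

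**Packages.** A *package* $P$ consists of:

- a meaning for the word *small*: "arbitrary", "finite", or "of size at most 2";
- a selection from the conditions R, U, I, L below, not including both I and L.

Condition K is always imposed. A set is *consistent* if all its small subsets are bounded. Thus bounded sets are consistent.

| | Closure condition on $C$ | Condition on $\vdash$ |
|---|---|---|
| **K** | If for each small $Y\subseteq x$ there is $z\in C$ with $Y\subseteq z\subseteq x$, then $x\in C$ | $\emptyset\vdash Y$ whenever $Y$ is not small |
| **R** | $\emptyset\in C$ | *Rooted:* $\emptyset\vdash\emptyset$ |
| **U** | If $A\subseteq C$ and $\bigcup A$ is consistent, then $\bigcup A\in C$ | *Singular:* if $X\vdash Y$, then $X=\emptyset$ or $Y$ is a singleton |
| **I** | If $\emptyset\ne A\subseteq C$, then $\bigcap A\in C$ | *Conjunctive:* $\bigcap_i X_i\vdash Y$ for each nonempty family of enablings $X_i$ of $Y$ |
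| **L** | As I, provided $\bigcup A$ is consistent | *Locally conjunctive:* as I, provided $\mathrm{Con}(Y\cup\bigcup_iX_i)$ |

For the three meanings of "small", K is respectively vacuous, *finite conflict* and *binary conflict*.

**The formulae of a package.** For the same three meanings, an *exclusive rule* is respectively a formula of the form

- (ddc) $\ \bigwedge Y\Rightarrow\big(\delta\wedge\bigwedge_{j\ne k}\neg\bigwedge(D_j\cup D_k)\big)$;
- (fddc) $\ \bigwedge Y\Rightarrow\big(\delta\wedge\bigwedge_{j\ne k}\neg\bigwedge(Z_{jk}\cup Z_{kj})\big)$, with $Z_{jk}\subseteq D_j$ finite;
- (bddc) $\ \big(\bigwedge Y\Rightarrow\delta\big)\wedge\bigwedge_{j\ne k}\neg(e_{jk}\wedge e_{kj})$, with $e_{jk}\in D_j$.

Each is equivalent to the rule $\bigwedge Y\Rightarrow\delta$ together with the clauses $N_{jk}\Rightarrow\emptyset$ for $j\neq k$, where $N_{jk}$ is respectively

$$Y\cup D_j\cup D_k,\qquad Y\cup Z_{jk}\cup Z_{kj},\qquad\{e_{jk},e_{kj}\}.$$

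In every case $N_{jk}\subseteq Y\cup D_j\cup D_k$. It is small if $Y$ is small, and nonempty if $Y$ is nonempty.

A *$P$-formula* is a clause if $\mathrm L\notin P$, and an exclusive rule if $\mathrm L\in P$, subject to these restrictions:

- its premise is small;
- if $\mathrm R\in P$, its premise is nonempty;
- if $\mathrm U\in P$, its premise is a singleton or it has no alternatives;
- if $\mathrm I\in P$, it has at most one alternative.

**Theorem 1.** *For every package $P$ and every $C\subseteq\mathcal P(E)$, the following are equivalent.*

- *(a) $C$ satisfies the closure conditions of $P$.*
- *(b) $C$ is the family of configurations of an event structure satisfying the conditions of $P$.*
- *(c) $C$ is the family of models of a collection of $P$-formulae.*

*When these hold, the event structure and the formulae can be chosen pure.*

These 36 packages are those of [3], after deleting redundant members: binary conflict implies finite conflict, and I implies L. In [3], a package containing a conflict condition must use correspondingly stronger union and intersection properties. Here the word "consistent" makes that adjustment. The $P$-formulae are the combined forms of [3, §5.2].

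Theorem 1 therefore comprises Theorems 4–7 of [3]. When all sets are small and no condition is selected, (a) always holds, and we recover the equivalence of the three unrestricted models.

## 3. Proof of Theorem 1

### 3.1 Witnesses

Fix $P$ and $C$. Call $Y$ a *witness against* $x$ if

$$Y\subseteq x\quad\text{and there is no } z\in C \text{ with } Y\subseteq z\subseteq x.$$

There is no witness against a configuration. Call $Y$ *admissible* if it is

- small;
- nonempty, if $\mathrm R\in P$;
- a singleton or unbounded, if $\mathrm U\in P$.

**Lemma 2.** *$C$ satisfies K, and whichever of R and U belong to $P$, if and only if there is an admissible witness against every $x\notin C$.*

*Proof.* If neither R nor U is in $P$, the statement about witnesses is the contrapositive of K.

Suppose U is in $P$ and R is not. There is no singleton witness against $x$ exactly when $x$ is the union of a possibly empty family of configurations. Every unbounded subset of $x$ is a witness, so there is no small unbounded witness exactly when $x$ is consistent. The statement about witnesses is therefore the contrapositive of U. It implies K, since admissible sets are small.

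Finally, add R to either case. If $\emptyset\in C$, all witnesses are nonempty, so neither side changes. If $\emptyset\notin C$, both sides fail, since there is no nonempty witness against $\emptyset$. ∎

### 3.2 Each of (b) and (c) implies (a)

We show that in both cases $C$ is the family of models of a collection of rules with two properties.

1. Every premise is admissible.
2. Let $W$ contain the premise of a rule. If $\mathrm I\in P$, or if $\mathrm L\in P$ and $W$ is consistent, then the alternatives of that rule contained in $W$, if there are any, have a least member.

Note that if a rule with no alternatives holds throughout $C$, its premise is unbounded.

*Given (b).* For each $Y$, take the rule with premise $Y$ whose alternatives are the enablings of $Y$. By definition, these rules axiomatise $C$. Discard those with $\emptyset\vdash Y$, which are tautologies. Every remaining premise is small, and is nonempty under R. Under U it is a singleton or has no enabling. This gives property 1.

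For property 2, intersect the enablings of $Y$ that lie in $W$. Under I the result is an enabling. Under L it is one because $\mathrm{Con}(W)$ holds: each small subset of $W$ lies in a configuration and so has an enabling, and every other subset is enabled by $\emptyset$.

*Given (c).* Split each exclusive rule into its underlying rule and its clauses $N_{jk}\Rightarrow\emptyset$. Property 1 follows from the restrictions on $P$-formulae. In property 2, $W$ contains at most one alternative. This is immediate under I. Under L, two alternatives $D_j,D_k$ would put the small unbounded set $N_{jk}$ inside the consistent set $W$.

*Deducing (a).* Each $x\notin C$ violates one of the rules. Its premise $Y$ is a witness against $x$, since a configuration between $Y$ and $x$ would contain an alternative, and then so would $x$. By property 1 and Lemma 2, we obtain K, and also R and U when selected.

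For I or L, let $A$ be as in that condition and put $W=\bigcup A$. Consider a rule whose premise lies in $\bigcap A$. Each member of $A$ contains an alternative, and therefore contains the least alternative in $W$. So $\bigcap A$ contains it too. Thus $\bigcap A$ satisfies all the rules and belongs to $C$.

### 3.3 (a) implies (b) and (c)

For $Y\subseteq E$, let $B_Y$ be the family of configurations containing $Y$. If I or L is in $P$, keep only the minimal ones.

Every configuration $z\supseteq Y$ contains a member of $B_Y$. Without I and L, take $z$ itself. With either, intersect all configurations between $Y$ and $z$. Their union is the consistent set $z$, so their intersection is a configuration, and it is minimal.

Under I or L, distinct $z,z'\in B_Y$ satisfy $z\cap z'\notin C$, by minimality. Hence:

> (∗) Under I, $B_Y$ has at most one member. Under L, the union of any two distinct members of $B_Y$ contains a small unbounded set $N$.

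Such an $N$ is contained in neither member. In particular it is nonempty, and hence admissible.

For each admissible $Y$, define the pure rule

$$\rho_Y:\qquad \bigwedge Y\;\Rightarrow\bigvee_{z\in B_Y}\bigwedge(z\setminus Y).$$

A set $x$ violates $\rho_Y$ exactly when $Y$ is a witness against $x$. **By Lemma 2, the rules $\rho_Y$ axiomatise $C$.** It remains to write them in the two required notations.

*The event structure.* If $Y$ is admissible, let its enablings be the alternatives of $\rho_Y$. Otherwise let $\emptyset$ be its only enabling. This event structure is pure and its configurations are exactly the members of $C$. It satisfies the conditions of $P$:

- K: a set that is not small is inadmissible.
- R: the empty set is inadmissible.
- U: an admissible non-singleton is unbounded, so has no enabling.
- I: by (∗), each set has at most one enabling.
- L: if $X,X'$ are distinct enablings of $Y$, then $Y\cup X\cup X'$ contains a set $N$ as in (∗). Being admissible and unbounded, $N$ has no enabling, so $\mathrm{Con}(Y\cup X\cup X')$ fails.

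*The formulae when $\mathrm L\notin P$.* For each $x\notin C$, take an admissible witness $Y$. Form $Z$ by choosing an event of $z\setminus x$ for each $z\in B_Y$. The clause $Y\Rightarrow Z$ is pure, follows from $\rho_Y$, and fails in $x$. So these clauses axiomatise $C$. They are $P$-formulae, because $Z=\emptyset$ when $Y$ is unbounded, and $|Z|\le1$ under I.

*The formulae when $\mathrm L\in P$.* We make each $\rho_Y$ exclusive. For every unordered pair of distinct $z,z'\in B_Y$, fix $N$ as in (∗). We can arrange that $N_{zz'}\supseteq N$:

- For ddc, $N_{zz'}=z\cup z'$ already contains $N$.
- For fddc, take $Z_{zz'}=N\cap(z\setminus Y)$, and symmetrically for $Z_{z'z}$.
- For bddc, $N$ consists of one event of $z\setminus z'$ and one of $z'\setminus z$. Both lie outside $Y$; take them as $e_{zz'}$ and $e_{z'z}$.

Each $N_{zz'}$ is then unbounded, so the added clauses hold throughout $C$. The resulting pure $P$-formulae still axiomatise $C$. ∎

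## 4. Petri nets

A *net* has a set of places, a set $E$ of transitions, arc weights $F(s,e),F(e,s)\in\mathbb N$, and an initial marking $M_0$. For a place $s$, put

$$s^\bullet=\{e:F(s,e)>0\},\qquad {}^\bullet s=\{e:F(e,s)>0\}.$$

For a finite multiset $x$ of transitions, put

$$M_x(s)=M_0(s)+\sum_e x(e)\big(F(e,s)-F(s,e)\big).$$

Call $x$ a *configuration* of the net if $M_x\ge0$. The net is *1-occurrence* if all its configurations are sets. It is *pure* if $s^\bullet\cap{}^\bullet s=\emptyset$ for all $s$.

Let $P$ be a package containing R but not L. A *$P$-net* is a net in which $s^\bullet\Rightarrow{}^\bullet s$ is a $P$-formula for every place with $s^\bullet\neq\emptyset$. These are the structural classes of [3, §5.5]; places with $s^\bullet=\emptyset$ constrain nothing.

**Theorem 3.** *For such a package $P$, a family is the family of configurations of a 1-occurrence $P$-net if and only if it consists of the finite members of some $C$ satisfying the equivalent conditions of Theorem 1. The net can be chosen pure and with arc weights at most 1.*

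When all sets are small and only R is selected, every net is a $P$-net. So pure 1-occurrence nets describe exactly the finite parts of rooted configuration structures.

*Proof.* Given $C$, axiomatise it by pure $P$-formulae, which here are clauses. Discard those with an infinite premise, since they hold in all finite sets. Build a net as follows.

- For each event $e$, make a place with one token and a single arc, leading to $e$.
- For each remaining clause $Y\Rightarrow Z$, make a place with $|Y|-1\geq 0$ tokens, an arc to each event of $Y$, and an arc from each event of $Z$.

This is a pure $P$-net. The places of the first kind say exactly that a configuration must be a set. For a finite set $x$, the place $s$ of $Y\Rightarrow Z$ has

$$M_x(s)=|Y\setminus x|+|Z\cap x|-1,$$

which is nonnegative exactly when $x$ satisfies the clause. So the configurations of the net are the finite members of $C$.

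Conversely, take a 1-occurrence $P$-net. For each finite set $x$ and place $s$ with $M_x(s)<0$, form the pure clause

$$x\cap s^\bullet\;\Rightarrow\;{}^\bullet s\setminus x .$$

Its premise is nonempty because $M_0(s)\ge0$. Its two sides are subsets of those of $s^\bullet\Rightarrow{}^\bullet s$, so it is a $P$-formula.

The clause fails in $x$. Any finite set $z$ in which it fails takes at least as many tokens from $s$ as $x$ does, and supplies at most as many. Hence $M_z(s)\le M_x(s)<0$. The finite models of these clauses are therefore exactly the configurations of the net. Take $C$ to be the family of all their models. ∎

## 5. Preservation of behaviour

The translations also preserve the step relations of [3, §2]. For configurations $x\subseteq y$, there is a *step* from $x$ to $y$

- in a configuration structure, if every set between $x$ and $y$ is a configuration;
- in an event structure, if every $Y\subseteq y$ has an enabling contained in $x$;
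- in a net, if $\sum_e(y-x)(e)\,F(s,e)\le M_x(s)$ for every place $s$.

**Proposition 4.** *The steps of a pure event structure, or of a pure 1-occurrence net, are those of its configuration structure.*

*Proof.* In an event structure, a step from $x$ to $y$ makes every intermediate set a configuration, directly by definition. Conversely, suppose all intermediate sets are configurations, and let $Y\subseteq y$. Then $x\cup Y$ contains an enabling of $Y$, which by purity lies in $x$.

In a pure net, no transition both takes from and supplies a given place $s$. So

$$\min_{x\subseteq z\subseteq y}M_z(s)=M_x(s)-\sum_{e\in y\setminus x}F(s,e),$$

with the minimum attained at $z=x\cup(y\cap s^\bullet)$. The two notions of step require the two sides, respectively, to be nonnegative for every $s$. ∎

Thus the pure structures in Theorems 1 and 3 have the same steps, restricted to finite configurations where a net is involved.

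Finally, an arbitrary pure net reduces to a 1-occurrence net by the *1-unfolding* of [3]. Replace each transition by infinitely many copies with the same arcs, and give each copy a private input place with one token. The result is pure and 1-occurrence.

Let $\pi$ send a finite set of copies to the multiset of their originals. On the old places, $M_x=M_{\pi x}$. Hence $x$ is a configuration exactly when $\pi x$ is, and $x\subseteq y$ is a step exactly when $\pi x\le\pi y$ is. Unused copies are always available, so every configuration of the original net lifts, and every step from $\pi x$ lifts to a step from $x$. The correspondence therefore extends to all nets without self-loops.

## References

1. M. Nielsen, G. D. Plotkin and G. Winskel. Petri nets, event structures and domains, part I. *Theoretical Computer Science* 13 (1981), 85–108.
2. G. Winskel. Event structures. In *Petri Nets: Applications and Relationships to Other Models of Concurrency*, LNCS 255, Springer, 1987, 325–392.
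3. R. J. van Glabbeek and G. D. Plotkin. Configuration structures, event structures and Petri nets. *Theoretical Computer Science* 410 (2009), 4111–4159. Numbering follows arXiv:0912.4023.
4. R. J. van Glabbeek and G. D. Plotkin. Configuration structures. In *Proceedings of LICS 1995*, IEEE, 199–209.
5. R. J. van Glabbeek and G. D. Plotkin. Event structures for resolvable conflict. In *Proceedings of MFCS 2004*, LNCS 3153, Springer, 550–561.
6. E. Balas and R. Jeroslow. Canonical cuts on the unit hypercube. *SIAM Journal on Applied Mathematics* 23 (1972), 61–69.
7. E. Balas. Facets of the knapsack polytope. *Mathematical Programming* 8 (1975), 146–164.
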